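\documentclass[aps,prx,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Measuring Readout Error Correlations with an Optimal Number of Shots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The size and range of readout error correlations determine which mitigation schemes can be trusted on a quantum computer. Nachman and Geller categorize these correlations by spectator sensitivities and measurement covariances, which they measure with $n+1$ circuits on $n$ qubits. For error rates up to $p$ and accuracy $\delta$, this takes of order $n\,p\log n/\delta^2$ shots in total. In this paper, we determine how many shots are necessary. The leading factor $n$ is unavoidable if nothing is known about the detector. It can be replaced by $\log^2(1/\delta)$ whenever the readout is generated by few-body dynamics of bounded strength per qubit, whatever the range of the couplings, and by $k^2$ for spectator effects of order $k$. Both factors are optimal, even among adaptive protocols with entangled inputs. The protocol flips random qubits at a few densities and extrapolates to zero density. We also prove that the uniformly random inputs used in overlapping detector tomography need polynomially or exponentially more shots for the same task.
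\end{abstract}

\maketitle

\section{Introduction}

Near term quantum computers~\cite{Preskill} operate without full error correction, and each of their computations ends with a noisy measurement. Errors in preparing a basis state are hard to separate from errors in measuring it, so we refer to both as readout errors. They are summarized by the \textit{response matrix} $R(y|x)$, the probability of reading the string $y$ after preparing the string $x$. On $n$ qubits this matrix has $2^n$ columns.

Many mitigation schemes avoid measuring all of $R$~\cite{Sun,GellerSun,Bravyi,Maciejewski,Nation,TREX,Aasen,Guo}, often by assuming that correlations between qubits are weak or short-ranged. Building on Ref.~\cite{Sun}, Nachman and Geller~\cite{NG} proposed two families of observables to test this assumption. The $A$-type correlators record how one excited spectator changes the error rate of another qubit, and the $C$-type correlators are covariances of errors. On one device they found $A$-type correlations across the whole chip, not far above the sampling noise. Since each spectator has its own circuit, the cost of resolving such effects grows at least linearly with $n$.

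The best existing guarantees with a cost logarithmic in $n$ come from overlapping detector tomography~\cite{Maciejewski,Tuziemski}. With $O(d\,2^d\log n/\delta^2)$ random circuits, it estimates all $d$-qubit response matrices to accuracy $\delta$, \textit{averaged} over a uniformly random state of the other qubits. This determines the correlators at a given state if each error rate depends on at most $d$ qubits, but not if many distant spectators contribute. Tensor network methods target short-range correlations, with a cost observed to be nearly linear in $n$~\cite{Guo}. Recent algorithms learn long-range Lindbladians efficiently~\cite{Mobus,Lewis,Arad}, but they estimate a generator using suitably short evolution times, whereas a readout is a fixed process. For general bounded low-degree functions, $O(\log n)$ samples are known to give accuracy in mean square~\cite{EI}, which does not control the value at a particular input.

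In this work, we show that all of the observables of Ref.~\cite{NG} can be measured with a total number of shots logarithmic in $n$, with no assumption on the range of the correlations or on the number of spectators. We also prove matching lower bounds. To our knowledge, neither result was previously available.

Section~\ref{sec:method} defines the noise models and the protocol. Section~\ref{sec:results} presents the bounds, and Sec.~\ref{sec:conclusions} contains conclusions and open questions. Three of the proofs are completed in the appendices.

\section{Methods}
\label{sec:method}

Let $n\ge4$. We write $\xi_i=x_i\oplus y_i$ for the error bit of qubit $i$ and $f_i(x)=\Pr(\xi_i=1|x)$ for its error rate. We assume $f_i(x)\le p$ for all $i$ and $x$, which is no restriction if $p=1$. Let $e_j$ be the string with a single $1$ in position $j$. The observables of Ref.~\cite{NG} are, for $i\ne j$,
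\begin{align}
\epsilon_i&=\tfrac12\left[f_i(0)+f_i(e_i)\right],\nonumber\\
A_{ij}&=f_i(0)-f_i(e_j),\label{eq:obs}\\
C_{ij}&=\mathrm{Cov}(\xi_i,\xi_j\,|\,x=0).\nonumber
\end{align}
Let $\partial_jf(x)$ be the value of $f$ with $x_j$ set to $1$ minus its value with $x_j$ set to $0$, and let $\partial_T=\prod_{j\in T}\partial_j$. Then $A_{ij}=-\partial_jf_i(0)$ and $\epsilon_i=f_i(0)+\frac12\partial_if_i(0)$.

Our goal is to estimate every quantity in Eq.~\eqref{eq:obs} to within $\delta\le p/36$, with total failure probability at most $\eta\le1/3$. Let $N^*$ be the smallest total number of shots that achieves this for every detector in a given model. Protocols may be adaptive and may use entangled inputs and quantum memory. We define the \textit{overhead} $\Gamma$ by
\begin{equation}
N^*=\Gamma\,\frac{pL}{\delta^2},\qquad L=\ln(n/\eta).
\end{equation}

We consider four models, none of which refers to the geometry of the device. The first is \textit{dynamical readout}. Site $j$ consists of qubit $j$ and any finite-dimensional auxiliary systems, such as a truncated resonator or a control register. Each input qubit enters its site through a one-site channel, so the input $x$ produces a product state $\bigotimes_j\rho_j^{(x_j)}$. The sites then evolve under a piecewise continuous generator $\sum_X\mathcal L_X(t)$, where each $\mathcal L_X$ is a Lindbladian on a set $X$ of at most $b$ sites. Finally, $y_i$ is obtained by a measurement on site $i$. We require $\int J(t)\,dt\le\lambda$, where
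\begin{equation}
J(t)=\max_j\sum_{X\ni j,\ |X|\ge2}\|\mathcal L_X(t)\|_\diamond .
\end{equation}
One-site terms are unrestricted, and every site may couple to every other. This model includes coherent crosstalk, crosstalk during the preparation gates, and the Markovian model of Ref.~\cite{Bravyi} with bounded rates per qubit.

The other three models constrain only the functions $f_i$, leaving the joint distribution of the error bits arbitrary. A detector has \textit{order $k$} if each $f_i$ is a polynomial of degree at most $k$ in the bits of $x$. It has \textit{total crosstalk $\kappa$} if $\sum_{j\ne i}|\partial_jf_i(x)|\le\kappa$ for all $i$ and $x$. It has \textit{$d$ relevant bits} if each $f_i$ depends on at most $d\le n$ bits, at unknown positions.

The protocol has two parameters, an integer $m\ge1$ and a maximum density $Q\in(0,1]$. For $a=1,\dots,m$, set $\theta_a=(2a-1)\pi/2m$ and
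\begin{equation}
q_a=Q\sin^2\frac{\theta_a}{2},\qquad
\pi_a=\frac{1}{2m^2\sin^2(\theta_a/2)}.
\end{equation}
In each shot, we draw $a$ with probability $\pi_a$, set each bit of $x$ to $1$ independently with probability $q_a$, prepare $x$, and measure. For a nonempty set $T$ of qubits, the shot receives the weight
\begin{equation}
W_T=(-1)^{a-1}m\sin\theta_a\prod_{j\in T}s_j,\quad
s_j=\frac{x_j-q_a}{q_a(1-q_a)}.
\end{equation}
Our estimate of $\partial_jf_i(0)$ is the sample mean of $W_{\{j\}}\xi_i$. Every shot therefore contributes to every entry of $A$. The choice $m=Q=1$ gives uniformly random inputs.

The ingredients of this estimator have precedents. The factor $s_j$ is the score in the Margulis--Russo formula~\cite{ODonnell}. Polynomial extrapolation in a Bernoulli probability was used in Ref.~\cite{Cortez} to estimate an aggregate treatment effect on an unknown network. Chebyshev designs for extrapolation go back to Ref.~\cite{Hoel} and also appear in zero-noise extrapolation~\cite{Krebsbach}.

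\begin{lemma}\label{lem:est}
Let $Z\in\{0,1\}$ be a function of $(x,y)$, and let $f(x)=\E[Z|x]$. Put $r=|T|$ and $G=4m^2/Q$. Then $\E W_T^2\le G^r$, $|W_T|\le G^r$, and
\begin{multline}
\big|\E[W_TZ]-\partial_Tf(0)\big|\\
\le2\Big(\frac Q4\Big)^m\max_x
\sum_{\substack{|U|=m\\U\cap T=\emptyset}}|\partial_{T\cup U}f(x)|.
\label{eq:bias}
\end{multline}
\end{lemma}

\begin{proof}
The numbers $\cos\theta_a=1-2q_a/Q$ are the zeros of the Chebyshev polynomial $T_m$. Hence $\sum_a(1-\cos\theta_a)^{-1}=T_m'(1)/T_m(1)=m^2$, which shows that $\sum_a\pi_a=1$. The Lagrange coefficients for extrapolating from the nodes $q_a$ to $q=0$ are
\[
c_a=\frac{T_m(1)}{(1-\cos\theta_a)T_m'(\cos\theta_a)}
=\pi_a(-1)^{a-1}m\sin\theta_a .
\]
Let $\E_q$ denote an average over independent bits of density $q$, and let $h(q)=\E_q\partial_Tf$. For any function $F$ we have $\E_{q_a}[s_jF]=\E_{q_a}\partial_jF$. It follows that $\E[W_TZ]=\sum_ac_ah(q_a)$, while $h(0)=\partial_Tf(0)$. By the interpolation remainder formula, these differ by at most $\prod_aq_a$ times the maximum of $|h^{(m)}|/m!$ on $[0,Q]$. Now $\prod_aq_a=2(Q/4)^m$. Since $f$ is multilinear, $h^{(m)}(q)/m!=\sum_U\E_q\partial_{T\cup U}f$, with $U$ ranging as in Eq.~\eqref{eq:bias}. This proves the bias bound.

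Given $a$, the $s_j$ are independent, and both $\E s_j^2$ and $|s_j|$ are at most
\[
\frac1{q_a(1-q_a)}\le\frac{4}{Q\sin^2\theta_a}\le G,
\]
where we used $\sin\theta_a\ge1/m$. We apply the middle bound to one factor of $W_T$ and the last bound to the other $r-1$. This gives $\E W_T^2\le G^r$ and $|W_T|\le4mG^{r-1}/(Q\sin\theta_a)\le G^r$.
\end{proof}

Suppose that a weight satisfies $\E W^2\le G$ and $|W|\le G$, and that $\E[Z|x]\le p$. Then $WZ$ has variance at most $pG$ and deviates from its mean by at most $2G$. By Bernstein's inequality, its sample mean over $N$ shots is in error by more than $t\le p$ with probability at most
\begin{equation}
2\exp\left(-\frac{Nt^2}{4pG}\right).
\label{eq:bern}
\end{equation}
Taking $W=1$, we see that $O(pL/\delta^2)$ shots of the ground state give all $f_i(0)$ and $\E[\xi_i\xi_j|x=0]$ to within $\delta/3$, and hence all $C_{ij}$ to within $\delta$. It remains to estimate the $n^2$ numbers $\partial_jf_i(0)$. By a union bound, any weights with bias at most $\delta/2$ do this with overhead $O(G)$. Measuring each $e_j$ separately, as in Ref.~\cite{NG}, gives overhead $O(n)$.

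\section{Results}
\label{sec:results}

\begin{table*}
\caption{The overhead $\Gamma$, for a total of $\Gamma\,p\ln(n/\eta)/\delta^2$ shots. The protocol of Ref.~\cite{NG} has overhead of order $n$ in every row. The last column is a lower bound for any analysis of uniformly random inputs, as used in the randomized protocols of Refs.~\cite{Maciejewski,Tuziemski}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Model & Optimal overhead & With uniform inputs\\
\hline
No assumption & $\Theta(n)$ & $\Omega(2^n)$\\
Dynamical readout & $\Theta(\min\{n,\ln^2(1/\delta)\})$ & $\Omega(n^c)$ for any fixed $c$\\
Order $k\ge1$ & $\Theta(\min\{n,k^2\})$ & $\Omega((n/2k)^{k-1})$ for $n\ge4k$\\
Total crosstalk $\kappa\ge72\delta$ & $\Theta(\min\{n,\kappa/\delta\})$ & $e^{\Omega(n)}$\\
$d\ge1$ relevant bits & $\Omega(d)$ and $O(d\min\{d,\ln(p/\delta)\})$ & $\Omega(2^d)$\\
\end{tabular}
\end{ruledtabular}
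\end{table*}

\begin{theorem}\label{thm:main}
The overhead obeys the bounds in Table~\ref{tab}. The upper bounds are attained by nonadaptive protocols that use one layer of NOT gates and $O(n^2)$ arithmetic operations per shot. For dynamical readout, $b\ge2$ and $\lambda>0$ are fixed, and the lower bounds require $\delta\le p^2$ with $\delta$ sufficiently small. The constants in that row may depend on $b$, $\lambda$ and $c$. All other constants are absolute.
\end{theorem}

Thus the protocol of Ref.~\cite{NG} is optimal for an arbitrary detector, but for dynamical readout its cost can be reduced by a factor of order $n/\ln^2(1/\delta)$. In the model assumed by overlapping tomography, the dependence on $d$ drops from exponential to nearly linear. We prove the upper bounds first.

For order $k$, take $m=k$ and $Q=1$. All derivatives of order $k+1$ vanish, so the estimator is unbiased and $G=4k^2$.

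For $d$ relevant bits, the sum in Eq.~\eqref{eq:bias} with $T=\{j\}$ is at most $\binom dm2^mp\le(2ed/m)^mp$. Take $m=\lceil\log_2(4p/\delta)\rceil$. If $m<d$, the choice $Q=m/(ed)$ gives bias at most $2p\,2^{-m}\le\delta/2$ and $G=4edm$. Otherwise we use the fact that the detector has order $d$.

For total crosstalk $\kappa$, we use the single density $q=\delta/4\kappa$. The weight is $(1-x_i)s_j/(1-q)$ for $j\ne i$, and $s_i$ for $j=i$. In both cases we may take $G=4/q$. The mean of $W\xi_i$ is a difference of two averages of $f_i$, in which $x_i$ and $x_j$ are fixed and the other bits have density $q$. The derivative of each average with respect to $q$ is at most $\kappa$ in magnitude. The bias is therefore at most $2\kappa q=\delta/2$.

For dynamical readout we need the following bound, proved in Appendix~\ref{app:LR}. It holds for all coupling strengths and does not depend on $n$.

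\begin{lemma}\label{lem:LR}
For dynamical readout, let $Z\in\{0,1\}$ depend on the inputs and outputs of $w$ qubits, and let $f(x)=\E[Z|x]$. For all $r\ge1$ and all $x$,
\begin{equation}
\sum_{|T|=r}|\partial_Tf(x)|\le K^r,\qquad K=2\max\{b,w\}e^{4b\lambda}.
\end{equation}
For $b=2$ and $w=1$, the sum is also at most $e^{4\lambda}(e^{4\lambda}-1)^{r-1}$.
\end{lemma}

Take $Z=\xi_i$, $Q=1/K$ and $m=\lceil\log_4(4K/\delta)\rceil$. The bias is at most $2K4^{-m}\le\delta/2$, and $G=4Km^2=O(\ln^2(1/\delta))$. In any model we may fall back on overhead $O(n)$, so this completes the upper bounds.

The lower bounds use \textit{classical} detectors, which measure in the computational basis to obtain $x$ and then draw $y$ from $R(\cdot|x)$. An adaptive protocol could concentrate its effort on any one entry of $A$. We therefore hide one bit in every row of $A$ and show that no input is informative about many rows at once. The change of measure is the one used for bandit problems~\cite{Garivier}. Below, indices are cyclic, $D$ is the relative entropy, and $\sigma^i$ is the string $\sigma$ with bit $i$ flipped.

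\begin{lemma}\label{lem:low}
Let $u_1,\dots,u_n$ be functions with $\partial_ju_j(0)>2\delta$. Suppose that the model contains classical detectors $R_\sigma$, $\sigma\in\{0,1\}^n$, with $f_i=p/2+\sigma_iu_{i+1}$ and
\begin{equation}
D\big(R_\sigma(\cdot|x)\,\|\,R_{\sigma^i}(\cdot|x)\big)\le8u_{i+1}(x)^2/p
\label{eq:KL}
\end{equation}
for all $\sigma$, $i$ and $x$. Then $\Gamma\ge\delta^2/(24v)$, where
\[
v=\max_x\frac1n\sum_ju_j(x)^2.
\]
For protocols in which each $x$ is uniformly distributed, the maximum may be replaced by the uniform average.
\end{lemma}

\begin{proof}
Reveal $x$ to the protocol after each shot, which can only help it. Given the record so far, its quantum memory and the distribution of its next $x$ do not depend on $\sigma$. Let $P_\sigma$ be the law of the full record of $N$ shots. The chain rule gives
\begin{equation}
\frac1n\sum_iD(P_\sigma\|P_{\sigma^i})
\le\frac8p\sum_{t=1}^N\E_\sigma\frac1n\sum_ju_j(x^{(t)})^2
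\le\frac{8Nv}p .
\label{eq:chain}
\end{equation}
Let $\mathcal S_\sigma$ be the event that all estimates of $A_{i,i+1}$ are within $\delta$ of their values for $R_\sigma$. These events are disjoint, and $P_\sigma(\mathcal S_\sigma)\ge1-\eta$. Hence $\sum_iP_\tau(\mathcal S_{\tau^i})\le\eta$ for every $\tau$. Equivalently, after relabeling, the average of $P_{\sigma^i}(\mathcal S_\sigma)$ over $\sigma$ and $i$ is at most $\eta/n$.

The relative entropy between coins of bias $\alpha$ and $\beta$ is jointly convex and at least $\alpha\ln(1/\beta)-\ln2$. By data processing, the average over $\sigma$ of the left side of Eq.~\eqref{eq:chain} is therefore at least $(1-\eta)L-\ln2$. This is at least $L/3$, since $L\ge\ln12$. Thus $N\ge pL/(24v)$.
\end{proof}

Condition~\eqref{eq:KL} holds whenever the error bits are independent given $x$ and $|u_j|\le p/4$. Indeed, two coins with biases $\alpha,\beta\in[p/4,3p/4]$ have relative entropy at most $(\alpha-\beta)^2/[\beta(1-\beta)]\le6(\alpha-\beta)^2/p$. We set $u_j=9\delta g_j$, with $|g_j|\le1$ and $\partial_jg_j(0)\ge1/3$. Lemma~\ref{lem:low} then gives
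\begin{equation}
\Gamma=\Omega(1/v_g),\qquad v_g=\max_x\frac1n\sum_jg_j(x)^2,
\end{equation}
with the average over $x$ in place of the maximum for uniform inputs. It remains to choose $g_j$ in each model. We write $|x|$ for the Hamming weight and $\bar x=|x|/n$.

For $d$ relevant bits, take $g_j=x_j\prod_{l=1}^{d-1}(1-x_{j+l})$. Windows on which this pattern occurs are disjoint, so $v_g\le1/d$. The uniform average is $2^{-d}$. The case $d=n$ gives the first row of Table~\ref{tab}.

For order $k$, we may decrease $k$ until $k\le\sqrt n/2$, which changes $\min\{n,k^2\}$ by at most a constant factor. As in approximate-degree arguments~\cite{Nisan}, we use a Chebyshev polynomial of the Hamming weight, here of the second kind:
\begin{equation}
g_j(x)=(x_j-\bar x)\,\frac{U_{k-1}(1-2\bar x)}{k}.
\label{eq:cheb}
\end{equation}
With $\bar x=\sin^2(\theta/2)$, the last factor is $\sin k\theta/(k\sin\theta)$, so $|g_j|\le1$. At $x=e_j$ we have $k\theta\le k\pi/\sqrt n\le\pi/2$. Hence $g_j(e_j)\ge(1-1/n)\,2/\pi>1/3$, while $g_j(0)=0$. Since $\frac1n\sum_j(x_j-\bar x)^2=\frac14\sin^2\theta$, we find $v_g\le1/(4k^2)$. For uniform inputs we use instead, with the original $k$,
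\begin{equation}
g_j(x)=x_j(1-2\bar x)^{k-1}.
\label{eq:unif}
\end{equation}
Here $\partial_jg_j(0)\ge1/2$ for $n\ge4k$. The moments of a sum of random signs are at most those of a Gaussian with the same variance, so the mean square of $g_j$ is at most $(2k/n)^{k-1}$.

For total crosstalk $\kappa$, put $M=\max\{1,18\delta n/\kappa\}$ and take $g_j=x_j\max\{0,1-(|x|-1)/M\}$. The total crosstalk is at most $9\delta(1+n/M)\le\kappa$. Since $g_j$ vanishes unless $x_j=1$ and $|x|<M+1$, we have $v_g\le2M/n$. For $\kappa\ge72\delta$ we also have $M\le n/4$, so the uniform average is $e^{-\Omega(n)}$.

Finally, Appendix~\ref{app:hard} shows that two-body dynamics of any fixed strength can realize Eqs.~\eqref{eq:cheb} and~\eqref{eq:unif}, subject to Eq.~\eqref{eq:KL}, for $k$ up to order $\ln(p/\delta)$. If $\delta\le p^2$, then $\ln(p/\delta)\ge\frac12\ln(1/\delta)$. This gives the bounds for dynamical readout and completes the proof of Theorem~\ref{thm:main}.

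The agreement between the upper and lower bounds extends beyond these examples. Let $\mathcal G$ be any nonempty compact convex set of functions $\{0,1\}^n\to[-1,1]$ that is closed under negation and under permutations of the qubits. Let $\E_w$ denote the average over strings of Hamming weight $w$, and define $\|g\|^2=\max_w\E_wg^2$ and $\Delta g=\partial_1g(0)$. Set
\begin{equation}
\gamma(\alpha)=\sup\left\{\frac{(\Delta g)^2}{\|g\|^2}:g\in\mathcal G,\ \Delta g\ge\alpha\right\},
\end{equation}
with $\gamma(\alpha)=0$ if there is no such $g$.

\begin{theorem}\label{thm:convex}
For the model of all detectors with $f_i=p(1+g_i)/2$ and $g_i\in\mathcal G$,
\[
\gamma(12\delta/p)/216\le\Gamma\le O\big(1+\gamma(\delta/p)\big).
\]
The upper bound is attained by drawing a Hamming weight from a fixed distribution and then a uniformly random string of that weight.
\end{theorem}

The proof is in Appendix~\ref{app:convex}. For all such models, adaptivity and entanglement can improve only constant factors in the accuracy and in the number of shots.

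The same protocol also reaches correlators of higher order, for which direct measurement would need of order $n^r$ circuits.

\begin{corollary}
Fix $b$, $\lambda$, $w$ and $r\ge1$. For dynamical readout, $O(L\ln^{2r}(1/\delta)/\delta^2)$ shots determine, to within $\delta$, every entry of every $w$-qubit marginal of $R(\cdot|x)$ for all $x$ with $|x|\le r$.
\end{corollary}

\begin{proof}
Let $Z$ indicate a given outcome on $w$ given qubits, and take $p=1$, $Q=1/K$ and $m=\lceil\log_4(2^{r+2}K^r/\delta)\rceil$. By Lemmas~\ref{lem:est} and~\ref{lem:LR}, the estimate of each $\partial_Tf(0)$ with $1\le|T|\le r$ has bias at most $2^{-r-1}\delta$. We apply Eq.~\eqref{eq:bern} with $G^r$ in place of $G$ and $t=2^{-r-1}\delta$, and take a union bound over the $O(n^{w+r})$ quantities. The ground state gives $f(0)$ to the same accuracy. Finally, $f(x)$ is the sum of $\partial_Tf(0)$ over the at most $2^r$ subsets $T$ of the support of $x$.
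\end{proof}

The ground state plays no special role in these results. Replacing $x$ by $x\oplus z$ gives the same guarantees around any prescribed basis state $z$.

We close this section with the sampling errors at finite size. For weak two-body couplings, the second bound of Lemma~\ref{lem:LR} is the useful one. With $Q=1$, it limits the bias of each $A_{ij}$ to
\begin{equation}
2e^{4\lambda}\left(\frac{e^{4\lambda}-1}{4}\right)^m .
\end{equation}
As an illustration, take $\lambda=0.01$ and $m=2$, so that the densities are $0.146$ and $0.854$. For every $n$, the bias is below $2.2\times10^{-4}$ and the variance after $N$ shots is at most $16p/N$. If the same shots are divided evenly among the $n+1$ circuits of Ref.~\cite{NG}, the corresponding variance bound is $2(n+1)p/N$. This is larger by a factor of about $8$ at $n=65$ and about $125$ at $n=1000$.

Each random circuit may also be reused. Averaging $\nu$ shots per circuit gives variance at most $G(p^2+p/\nu)\nu/N$, so any $\nu\le1/p$ at most doubles the variance bound. Even so, the number of distinct circuits can exceed $n+1$ on present devices. The quantity optimized here is the number of shots.

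\section{Conclusions}
\label{sec:conclusions}

We have determined, up to constant factors, the number of shots needed to measure the readout correlators of Ref.~\cite{NG}. An arbitrary detector requires a number of order $n\log n$. A detector governed by few-body dynamics of bounded strength requires only of order $\log n$, even if its correlations extend over the whole device. The saving comes from varying the density of excited qubits, and it cannot be obtained from uniformly random inputs. Long-range crosstalk can therefore be monitored at a cost that barely grows with the size of the processor.

The first row of Table~\ref{tab} shows that these savings must rest on a model of the detector. For $d$ relevant bits our bounds differ by a factor of at most $\ln(p/\delta)$, and we have not shown that the cost of higher-order correlators is optimal. It would also be useful to minimize the number of distinct circuits and to test the protocol on hardware.

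\section*{Code and Data}

All results are analytical. No experiments or simulations were performed.

\appendix

\section{Derivative Bounds for Dynamical Readout}
\label{app:LR}

We prove Lemma~\ref{lem:LR} by extending the Lieb--Robinson argument for open systems~\cite{Poulin,NVZ} to derivatives of all orders. Related bounds for Hamiltonian dynamics appear in Refs.~\cite{Kuwahara,McDonough}.

Add to each site a passive copy of its input bit. Then $Z$ is described by an operator $0\le O_0\le1$ on $w$ sites. Let $O_t$ be its Heisenberg evolution, with $t$ running backward from the measurement, so that $\dot O_t=\sum_X\mathcal L_X^\dagger O_t$. At the final value of $t$, the expectation of $O_t$ in $\bigotimes_j\rho_j^{(x_j)}$ is $f(x)$.

For a state $\omega$ of site $j$, let $P_j^\omega O=1_j\otimes\mathrm{Tr}_j[\omega O]$. This map is a contraction in operator norm. Define the seminorm
\begin{equation}
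\|O\|_T=\sup_{\{\omega_j\}}\Big\|\prod_{j\in T}(\id-P_j^{\omega_j})O\Big\|.
\end{equation}
It has three properties.

First, $|\partial_Tf(x)|\le\|O_t\|_T$ at the final time. To see this, choose $\omega_j=\rho_j^{(0)}$ and take the expectation in the state with $\rho_j^{(1)}$ on $T$ and $\rho_j^{(x_j)}$ elsewhere.

Second, $\|\cdot\|_T$ does not increase under a unital completely positive map $\Lambda$ that acts outside $T$ or on a single site $j\in T$. In the first case, $\Lambda$ commutes with each $P_j^\omega$ for $j\in T$. In the second, $(\id-P_j^\omega)\Lambda=\Lambda(\id-P_j^{\omega'})$, where $\omega'$ is the image of $\omega$ under the dual channel.

Third,
\begin{equation}
\|\mathcal L_X^\dagger O\|_T\le2^{|T\cap X|}\|\mathcal L_X\|_\diamond
\sum_{l\in X}\|O\|_{(T\setminus X)\cup\{l\}}.
\label{eq:third}
\end{equation}
Indeed, each factor $\id-P_j$ with $j\in T\cap X$ has norm at most $2$. The other factors commute with $\mathcal L_X^\dagger$. Let $O'$ be the result of applying them to $O$. The map $\mathcal L_X^\dagger$ annihilates $\prod_{l\in X}P_lO'$, which acts trivially on $X$. A telescoping sum gives $\|O'-\prod_{l\in X}P_lO'\|\le\sum_{l\in X}\|(\id-P_l)O'\|$, and Eq.~\eqref{eq:third} follows.

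For fixed $T$, split off the multisite terms of the generator that meet $T$. By the second property, the remaining terms generate a contraction for $\|\cdot\|_T$. Duhamel's formula gives
\[
\|O_t\|_T\le\|O_0\|_T+\int_0^t\sum_{\substack{X\cap T\ne\emptyset\\|X|\ge2}}
\|\mathcal L_X^\dagger O_{t'}\|_T\,dt'.
\]
Let $S_r(t)=\sum_{|T|=r}\|O_t\|_T$. We insert Eq.~\eqref{eq:third} and sum over $T$. If $|T\cap X|=a$, then $T'=(T\setminus X)\cup\{l\}$ has $r-a+1$ elements. Given $T'$, there are $r-a+1$ choices of $l$. The sets $X\ni l$ have total norm at most $J$, and there are at most $\binom ba$ choices of $T\cap X$. These choices determine $T$, so
\begin{multline}
S_r(t)\le S_r(0)\\
+\int_0^tJ\sum_{a=1}^{\min\{b,r\}}2^a\binom ba(r-a+1)S_{r-a+1}\,dt'.
\label{eq:sys}
\end{multline}
This system is triangular with nonnegative coefficients. By induction on $r$ and Gr\"onwall's inequality, $S_r$ is bounded by any supersolution.

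Let $\lambda_t=\int_0^tJ\,dt'$ and $K_t=2\max\{b,w\}e^{4b\lambda_t}$. Initially $S_r(0)\le\binom wr2^r\le K_0^r$. If we substitute $K_t^r$ for $S_r$, the integrand in Eq.~\eqref{eq:sys} is at most
\[
JrK_t^{r+1}\big[(1+2/K_t)^b-1\big]\le4bJrK_t^r=\frac{d}{dt}K_t^r.
\]
Here we used $2b/K_t\le1$ and $e^z-1\le2z$ for $0\le z\le1$. Hence $S_r\le K^r$.

For $b=2$ and $w=1$, we have $S_1(0)\le1$ and $S_r(0)=0$ for $r\ge2$. The integrand is $4J[rS_r+(r-1)S_{r-1}]$. Direct differentiation shows that $e^{4\lambda_t}(e^{4\lambda_t}-1)^{r-1}$ solves the system with equality. This proves the second bound.

\section{Hard Instances for Dynamical Readout}
\label{app:hard}

Let $k\le\sqrt n/2$ be a power of two, and let $\zeta_1,\dots,\zeta_k$ be independent bits with mean $\bar x$. Both Eq.~\eqref{eq:cheb} and Eq.~\eqref{eq:unif} have the form $g_j(x)=\E\,Y(x_j,\zeta)$ with $|Y|\le6^k$. For Eq.~\eqref{eq:unif}, take $Y=x_j\prod_{r<k}(1-2\zeta_r)$. For Eq.~\eqref{eq:cheb}, write $U_{k-1}(1-2q)/k=\sum_{r<k}\beta_rq^r$ and take
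\[
Y=(x_j-\zeta_k)\sum_{r<k}\beta_r\,\zeta_1\cdots\zeta_r .
\]
The roots of this polynomial in $q$ are positive, so the $\beta_r$ alternate in sign and $\sum_r|\beta_r|=U_{k-1}(3)/k\le6^{k-1}$.

We now build a classical detector that evaluates $Y$. Each site stores its input bit in a register that never changes, and has finite work registers. A \textit{move} at rate $\rho$ is a term $\rho(\Lambda-\id)$, where $\Lambda$ is a classical map on at most two sites. It has diamond norm at most $2\rho$, and the moves fire at the times of independent Poisson processes. Put $\mu=\min\{1,\lambda/12\}$. Divide the sites into blocks $B$ with $k\le|B|<2k$, and designate $k$ collectors in each block. The dynamics has four stages.

\begin{enumerate}
\item For unit time, each site $i$ copies $x_{i+1}$ at rate $\mu$.
\item For unit time, each collector copies each $x_l$, $l=1,\dots,n$, at rate $\mu/n$, and keeps only the first bit that it receives.
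\item The collectors of each block pass their records up a binary tree to a root. Level $\ell=1,\dots,\log_2k$ consists of $k/2^\ell$ disjoint moves at rate $\mu$ and lasts for time $2^{-\ell}$.
\item For unit time, the root hands its records to each site of its block at rate $\mu/|B|$. Only the first such move has an effect.
\end{enumerate}

The stages contribute at most $4\mu$, $4\mu$, $2\mu$ and $2\mu$ to $\int J\,dt$, so the total is at most $\lambda$.

Let $H_i$ be the event that site $i$ has copied $x_{i+1}$ and has received all $k$ sampled bits in the last stage. At most one $H_i$ occurs in each block. The probability of $H_i$ does not depend on $x$, and given $H_i$ the sampled bits are independent with mean $\bar x$. Using $1-e^{-z}\ge z/2$ for $0\le z\le1$, we find
\begin{align*}
\Pr(H_i)&\ge\frac\mu2\Big(\frac\mu2\Big)^k
\Big[\prod_\ell\big(\mu2^{-\ell-1}\big)^{k2^{-\ell}}\Big]\frac{\mu}{4k}\\
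&\ge\frac{(\mu/2)^{k+2}(\mu/8)^k}{2k}\ge\Big(\frac\mu8\Big)^{4k}.
\end{align*}

In the final measurement, site $i$ reports an error with probability
\[
\frac p2+\frac{9\delta\,\sigma_i\,Y(x_{i+1},\zeta)}{\Pr(H_i)}
\]
if $H_i$ occurred, and with probability $p/2$ otherwise. These probabilities lie in $[p/4,3p/4]$ provided that
\begin{equation}
\big[6(8/\mu)^4\big]^k\le p/(36\delta).
\label{eq:kmax}
\end{equation}
Then $f_i=p/2+\sigma_iu_{i+1}$ with $u_j=9\delta g_j$, as required.

The error bits within a block are not independent, so we must check Eq.~\eqref{eq:KL}. Given $x$, different blocks are independent, because they share only registers that never change. Let $P_0$ be the law of independent errors of rate $p/2$ on one block. Since at most one $H_i$ occurs, the law of the errors on that block is
\[
P_0(\xi)\Big[1+\sum_{i\in B}\sigma_iu_{i+1}(x)\,
\frac{\xi_i-p/2}{(p/2)(1-p/2)}\Big].
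\]
This is a mixture of product laws, each with at most one error rate moved within $[p/4,3p/4]$. It is therefore at least $P_0/2$ pointwise. Bounding the relative entropy by the $\chi^2$ divergence, we find that flipping $\sigma_i$ gives
\[
D\le\frac{2u_{i+1}(x)^2}{(p/2)(1-p/2)}\le\frac{8u_{i+1}(x)^2}{p}.
\]

For Eq.~\eqref{eq:cheb}, let $k$ be the largest power of two that satisfies Eq.~\eqref{eq:kmax} and $k\le\sqrt n/2$. Such a $k$ exists once $\delta/p$ is small enough, and it is of order $\min\{\sqrt n,\ln(p/\delta)\}$. Lemma~\ref{lem:low} gives $\Gamma=\Omega(k^2)$. For uniform inputs, we use Eq.~\eqref{eq:unif} with a fixed power of two $k\ge c+1$. For small enough $\delta/p$ and $n\ge4k^2$, this gives overhead $\Omega(n^c)$.

\section{General Convex Models}
\label{app:convex}

The upper bound in Theorem~\ref{thm:convex} follows the duality between linear estimators and moduli of continuity~\cite{Donoho}. Put $\alpha=\delta/p$ and $\gamma=\gamma(\alpha)$. By definition, $\Delta g\le\alpha+\sqrt\gamma\,\|g\|$ for every $g\in\mathcal G$.

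Let $\langle\phi,g\rangle=\sum_w\E_w[\phi g]$. Then $\sqrt\gamma\,\|g\|$ is the maximum of $\langle\phi,g\rangle$ over the compact convex set of functions $\phi$ with $\sum_w(\E_w\phi^2)^{1/2}\le\sqrt\gamma$. By the minimax theorem, a single such $\phi$ satisfies $\Delta g-\langle\phi,g\rangle\le\alpha$ for all $g\in\mathcal G$. Since $\mathcal G=-\mathcal G$, the same bound holds in absolute value.

If $\phi=0$, the estimate zero suffices. Otherwise, draw $w$ with probability $\pi_w\propto(\E_w\phi^2)^{1/2}$, draw $x$ uniformly among strings of weight $w$, and set $W=\phi(x)/\pi_w$. Then $\E W^2\le\gamma$. The variable $W(\xi_i-p/2)$ has mean $(p/2)\langle\phi,g_i\rangle$, which is within $\delta/2$ of $\partial_1f_i(0)$. Its variance is at most $p\gamma$, because $\E[(\xi_i-p/2)^2|x]\le p$.

The design and the model are invariant under permutations. Exchanging coordinates $1$ and $j$ in $\phi$ therefore gives an estimator of $\partial_jf_i(0)$ from the same shots. By Chebyshev's and Hoeffding's inequalities, the median of $O(L)$ sample means, each over $O(1+p\gamma/\delta^2)$ shots, is accurate for all $i$ and $j$ with probability at least $1-\eta/2$. Adding the ground state shots gives overhead $O(1+\gamma)$.

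For the lower bound, take any $g\in\mathcal G$ with $\Delta g\ge12\delta/p$, and scale it down so that equality holds. Then average it over the permutations that fix the first coordinate. These steps stay within $\mathcal G$ and do not decrease $(\Delta g)^2/\|g\|^2$. Now $g$ depends only on $x_1$ and $|x|$. Let $g^{(j)}$ be the function $g$ with coordinates $1$ and $j$ exchanged. For every $x$ of weight $w$,
\[
\frac1n\sum_jg^{(j)}(x)^2=\E_wg^2\le\|g\|^2 .
\]
We apply Lemma~\ref{lem:low} with independent errors and $u_j=pg^{(j)}/4$. These detectors belong to the model, with $\partial_ju_j(0)=3\delta$ and $v\le9\delta^2\|g\|^2/(\Delta g)^2$. Hence $\Gamma\ge(\Delta g)^2/(216\|g\|^2)$, and taking the supremum over $g$ completes the proof.

\begin{thebibliography}{99}
\bibitem{Preskill} J. Preskill, Quantum \textbf{2}, 79 (2018).
\bibitem{Sun} M. Sun and M. R. Geller, Efficient characterization of correlated SPAM errors, arXiv:1810.10523.
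\bibitem{GellerSun} M. R. Geller and M. Sun, Quantum Sci. Technol. \textbf{6}, 025009 (2021).
\bibitem{Bravyi} S. Bravyi, S. Sheldon, A. Kandala, D. C. McKay, and J. M. Gambetta, Phys. Rev. A \textbf{103}, 042605 (2021).
\bibitem{Maciejewski} F. B. Maciejewski, F. Baccari, Z. Zimbor\'as, and M. Oszmaniec, Quantum \textbf{5}, 464 (2021), arXiv:2101.02331.
\bibitem{Nation} P. D. Nation, H. Kang, N. Sundaresan, and J. M. Gambetta, PRX Quantum \textbf{2}, 040326 (2021).
\bibitem{TREX} E. van den Berg, Z. K. Minev, and K. Temme, Phys. Rev. A \textbf{105}, 032620 (2022).
\bibitem{Aasen} A. S. Aasen, A. Di Giovanni, H. Rotzinger, A. V. Ustinov, and M. G\"arttner, Mitigation of correlated readout errors without randomized measurements, arXiv:2503.24276.
\bibitem{Guo} Y. Guo and S. Yang, Tensor network characterization and mitigation of readout errors, arXiv:2606.25974.
\bibitem{NG} B. Nachman and M. R. Geller, Categorizing readout error correlations on near term quantum computers, arXiv:2104.04607.
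\bibitem{Tuziemski} J. Tuziemski \textit{et al.}, Efficient reconstruction, benchmarking and validation of cross-talk models in readout noise in near-term quantum devices, arXiv:2311.10661.
\bibitem{Mobus} T. M\"obus, T. Bergamaschi, D. Stilck Fran\c{c}a, and C. Rouz\'e, Robust structure learning of $k$-local Lindbladians, arXiv:2606.23652.
\bibitem{Lewis} L. Lewis, E. Tang, and J. Wright, Learning the structure of open quantum systems, arXiv:2606.30358.
\bibitem{Arad} I. Arad, Z. Chen, N. Guo, P. Rebentrost, and Z. Yu, Near-optimal learning of local Lindbladians, arXiv:2606.20535.
\bibitem{EI} A. Eskenazis and P. Ivanisvili, Learning low-degree functions from a logarithmic number of random queries, arXiv:2109.10162.
\bibitem{ODonnell} R. O'Donnell, \textit{Analysis of Boolean Functions} (Cambridge University Press, 2014), Ch.~8.
\bibitem{Cortez} M. Cortez, M. Eichhorn, and C. L. Yu, Staggered rollout designs enable causal inference under interference without network knowledge, arXiv:2205.14552.
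\bibitem{Hoel} P. G. Hoel and A. Levine, Ann. Math. Statist. \textbf{35}, 1553 (1964).
\bibitem{Krebsbach} M. Krebsbach, B. Trauzettel, and A. Calzona, Phys. Rev. A \textbf{106}, 062436 (2022).
\bibitem{Garivier} A. Garivier, P. M\'enard, and G. Stoltz, Math. Oper. Res. \textbf{44}, 377 (2019).
\bibitem{Nisan} N. Nisan and M. Szegedy, Comput. Complexity \textbf{4}, 301 (1994).
\bibitem{Poulin} D. Poulin, Phys. Rev. Lett. \textbf{104}, 190401 (2010).
\bibitem{NVZ} B. Nachtergaele, A. Vershynina, and V. A. Zagrebnov, Contemp. Math. \textbf{552}, 161 (2011).
\bibitem{Kuwahara} T. Kuwahara, New J. Phys. \textbf{18}, 053034 (2016).
\bibitem{McDonough} B. T. McDonough, C. Yin, A. Lucas, and C. Zhang, Lieb-Robinson bounds with exponential-in-volume tails, arXiv:2502.02652.
\bibitem{Donoho} D. L. Donoho, Ann. Statist. \textbf{22}, 238 (1994).
\end{thebibliography}

\end{document}
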